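\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The size of a random covering set inside an analytic set]{On the exact size of a random covering set inside an analytic set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E=\limsup_{n\to\infty}G_n$, where the $G_n$ are independent random open sets in a separable metric space, and let $F$ be a fixed analytic set. We determine the almost sure value of the Hausdorff measure $\HH^h(E\cap F)$, assuming only that the space or the gauge $h$ is doubling, and we give exact formulae for the Hausdorff and packing dimensions of $E\cap F$. For uniformly distributed balls of diameters $l_n$ on $\T^d$, the Hausdorff dimension of $E\cap F$ is the infimum of those $s>0$ for which $F$ is a countable union of sets $A$ with $\sum_n l_n^d\,\HH^s_{l_n}(A)<\infty$. We also find the optimal packing dimension threshold for hitting, and show by an example that the doubling hypothesis cannot be removed.
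\end{abstract}

\maketitle

\section{Introduction}

Let $(G_n)$ be a sequence of independent random subsets of a metric space $X$. The points that lie in infinitely many of them form the random covering set
\[
E=\limsup_{n\to\infty}G_n=\bigcap_{N=1}^\infty E_N,\qquad\text{where } E_N=\bigcup_{n=N}^\infty G_n .
\]
Given a deterministic set $F\subset X$, one asks whether $E$ hits $F$ and how large $E\cap F$ is.

In the classical model, $X$ is the torus $\T^d$ and $G_n=B(\xi_n,l_n/2)$, where the centres $\xi_n$ are independent and uniformly distributed and the diameters $0<l_n\le1$ decrease to zero. The Hausdorff dimension of $E$ is then almost surely
\[
\alpha=\min\Big\{d,\ \inf\big\{s>0:\textstyle\sum_n l_n^s<\infty\big\}\Big\},
\]
see \cite{FW,Du,JJKLSX}. For analytic $F$, Li, Shieh and Xiao \cite{LSX}, building on \cite{KPX}, showed that $E$ almost surely misses $F$ if $\dim_PF<d-\alpha$. They showed that it almost surely hits $F$ if $\dim_PF>d-\alpha$, provided that $(l_n)$ satisfies a regularity condition called (C). Li and Suomala \cite{LS} proved that this last statement can fail without (C), and that for every sequence $(l_n)$,
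\begin{equation}\label{eq:LS}
\dim_HF>d-\alpha\quad\Longrightarrow\quad E\cap F\ne\emptyset\ \text{ a.s.}
\end{equation}
Together, these papers give the almost sure bounds
\begin{equation}\label{eq:bounds}
\dim_HF+\alpha-d\le\dim_H(E\cap F)\le\max\{0,\dim_PF+\alpha-d\},
\end{equation}
and both inequalities can be strict \cite{LS}. The results were extended to Ahlfors regular spaces in \cite{JJKLSX}. Ahlfors regular sets $F$, for which the two bounds give the dimension, were studied by Bugeaud and Durand \cite{BD}.

The closest work to the present one is that of J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS}. They consider translates of open sets in $\R^d$ by points drawn from an arbitrary compactly supported measure $\mu$, and decide whether a compact set is hit by means of a transfinite iteration of a hitting operator. In particular, they replace $\dim_HF$ in \eqref{eq:LS} by the modified lower box dimension when $F$ is compact. For balls whose radii are a power of $n$, they bound $\dim_HE$ from both sides by multifractal spectra of $\mu$ and show that either bound can be the true value. This disproves a conjecture of Ekstr\"om and Persson \cite{EP}, part of which had been confirmed in \cite{JJMS}. To our knowledge, no formula for $\dim_HE$ valid for all $\mu$ was known, and no formula for $\dim_H(E\cap F)$ valid for all $F$ was known even in the classical model. The purpose of this note is to determine the Hausdorff measure of $E\cap F$, which answers both questions.

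We now describe the general setting. Let $X$ be a separable metric space. A subset of $X$ is \emph{analytic} if it is empty or a continuous image of $\N^\N$. We assume that
\[
G_n=\{x\in X:(\xi_n,x)\in O_n\},
\]
where the $\xi_n$ are independent random variables with values in separable metric spaces $Y_n$, and $O_n\subset Y_n\times X$ is open. This includes open balls with arbitrarily distributed centres and radii, as well as randomly translated or rotated open sets. The $G_n$ need not be small, and the $\xi_n$ need not be identically distributed.

A \emph{gauge} is a nondecreasing right-continuous function $h\colon[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. Writing $|U|$ for the diameter of $U$, we let $\HH^h_\delta(A)$ be the infimum of $\sum_ih(|U_i|)$ over all finite or countable covers of $A$ by nonempty bounded sets with $|U_i|\le\delta$. Thus $\HH^h_\infty$ is the Hausdorff content and $\HH^h=\lim_{\delta\to0}\HH^h_\delta$ is the Hausdorff measure. We write $s$ in place of $h$ when $h(r)=r^s$. The case $s=0$ means $h\equiv1$, so that $\HH^0$ is the counting measure and $N(A,r):=\HH^0_r(A)$ is a covering number. The gauge $h$ is \emph{doubling} if $h(2r)\le Ch(r)$ for $0<r\le1$. The space $X$ is \emph{doubling} if every ball can be covered by a bounded number of balls of half the radius.

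Call a set $A\subset X$ \emph{$h$-thin} if
\begin{equation}\label{eq:thin}
\sum_{n=1}^\infty\EE\big(\HH^h_\infty(A\cap G_n)\big)<\infty ,
\end{equation}
and let $\II_h$ be the family of all countable unions of $h$-thin sets. If the integrand is not measurable we use the outer expectation; see \eqref{eq:meas} below. The family $\II_h$ is deterministic, depends only on the laws of the individual sets $G_n$, and contains all $\HH^h$-null sets. A first moment estimate shows that a set in $\II_h$ almost surely meets $E$ in an $\HH^h$-null set. The main result says that this is the only obstruction.

\begin{theorem}\label{thm:main}
Suppose that $X$ or $h$ is doubling, and let $F\subset X$ be analytic. Then, almost surely,
\begin{equation}\label{eq:main}
\HH^h(E\cap F)=\min\{\HH^h(F\setminus I):I\in\II_h\}.
\end{equation}
In particular, $\HH^h(E\cap F)=0$ almost surely if $F\in\II_h$, and $\HH^h(E\cap F)>0$ almost surely if $F\notin\II_h$.
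\end{theorem}

The theorem applies to all gauges on $\R^d$, on $\T^d$ and on Ahlfors regular spaces, and to the gauges $r^s$, $s\ge0$, on every separable metric space. Note that $A$ is $0$-thin precisely when $\sum_n\PP(A\cap G_n\neq\emptyset)<\infty$. Below, $\dim_PA$ is the infimum of $\sup_j\overline{\dim}_BK_j$ over countable covers of $A$ by closed sets $K_j$, and the empty set has dimension zero.

\begin{cor}\label{cor:dim}
Let $F$ be an analytic subset of a separable metric space. Then, almost surely,
\begin{enumerate}[\upshape(i)]
\item $E\cap F\ne\emptyset$ if and only if $F\notin\II_0$,
\item $\dim_H(E\cap F)=\inf\{s>0:F\in\II_s\}$,
\item $\dim_P(E\cap F)=\min\{\dim_P(F\setminus I):I\in\II_0\}$.
\end{enumerate}
\end{cor}

Part (i) should be regarded as a reformulation and extension of the hitting criterion of \cite{JMS}. The principal new content lies in \eqref{eq:main} and (ii). In the classical model, the expectations in \eqref{eq:thin} can be evaluated up to constants.

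\begin{cor}\label{cor:torus}
In the classical model, $A\subset\T^d$ is $h$-thin if and only if $\sum_nl_n^d\,\HH^h_{l_n}(A)<\infty$. For an analytic set $F\subset\T^d$, the following statements hold almost surely.
\begin{enumerate}[\upshape(a)]
\item $E\cap F=\emptyset$ if and only if $F$ is a countable union of sets $A$ with $\sum_nl_n^dN(A,l_n)<\infty$.
\item The Hausdorff dimension of $E\cap F$ equals
\[
\inf\Big\{s>0: F=\bigcup_{i=1}^\infty F_i\ \text{ with }\ \sum_{n=1}^\infty l_n^d\,\HH^s_{l_n}(F_i)<\infty\ \text{ for all } i\Big\}.
\]
\item If $0\le s<t$, $\HH^t(F)>0$ and $\sum_nl_n^{d-t+s}=\infty$, then $\HH^s(E\cap F)=\infty$.
\item If $F$ carries a Borel probability measure $\mu$ such that $\mu(U)\le C/N(F,r)$ for all $r>0$ and all Borel sets $U$ with $|U|\le r$, then
\[
\dim_H(E\cap F)=\inf\Big\{s>0:\sum_{n=1}^\infty l_n^d\inf_{0<r\le l_n}r^sN(F,r)<\infty\Big\}.
\]
\end{enumerate}
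\end{cor}

Part (c) contains \eqref{eq:LS} and the lower bound in \eqref{eq:bounds}, together with their endpoint cases. Part (a) identifies, for each sequence $(l_n)$, the exact amount of packing dimension that forces a hit. Put
\[
\Theta(r)=\sum_{n=1}^\infty\min\{1,l_n/r\}^d,\qquad \beta=\liminf_{r\to0}\frac{\log\Theta(r)}{-\log r}.
\]
If $\sum_nl_n^d<\infty$, then $0\le\beta\le\alpha$, because $\Theta(r)\le r^{-s}\sum_nl_n^s$ for $0<s\le d$.

\begin{prop}\label{prop:packing}
Consider the classical model with $\sum_nl_n^d<\infty$. Every analytic set $F$ with $\dim_PF>d-\beta$ is hit by $E$ almost surely, and there is a compact set $F$ with $\dim_PF=d-\beta$ that is missed almost surely.
\end{prop}

Hence, for such sequences, the packing dimension criterion of \cite{LSX} holds for all analytic sets if and only if $\beta=\alpha$. The last result shows that the doubling hypothesis in Theorem \ref{thm:main} is needed.

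\begin{prop}\label{prop:cex}
There are a compact metric space $X$, a gauge $h$ and independent random open sets $G_n$ such that $X\notin\II_h$, while $\HH^h(E)=0$ for every outcome.
\end{prop}

\begin{rem}
Taking $F=X=\R^d$ and $G_n=B(\xi_n,r_n)$ in Corollary \ref{cor:dim}(ii) gives $\dim_HE$ for every law $\mu$ of the centres and every sequence of radii. It is the infimum of those $s>0$ for which $\R^d$ is a countable union of sets $A$ with
\[
\sum_{n=1}^\infty\int\HH^s_\infty(A\cap B(x,r_n))\,d\mu(x)<\infty .
\]
For uniformly distributed translates of sets $g_n$, the role of the series $\sum_n\HH^s_\infty(g_n)$ in determining the size of $E$ itself was discovered by Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS}. Eriksson-Bique \cite{EB} extended this to open sets in unimodular groups and to more general gauges.

Openness cannot be dropped from Theorem \ref{thm:main}. If $G_n=\{\xi_n\}$ with $\xi_n$ uniform on $\T$, then $E=\emptyset$ almost surely, although all $0$-thin sets are Lebesgue null. In the classical model, however, it makes no difference whether the balls are open or closed.

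Several ingredients of the proof have known models. Lemma \ref{lem:weak} is a weak type estimate for Hausdorff content, compare \cite{OV}, and \eqref{eq:ISL} is a crude form of the increasing sets lemma of Davies \cite{Da}. Lemmata \ref{lem:greedy} and \ref{lem:union} were suggested by an inequality of Calinescu, Chekuri, P\'al and Vondr\'ak \cite{CCPV} for submodular functions of independent random sets. The treatment of analytic sets follows the idea of Solecki \cite{So}. Passing from content bounds for unions to bounds for limsup sets is the theme of \cite{Fa,EB}, where the comparison is with the content of balls; here it is with the content of the portions of an arbitrary analytic set.
\end{rem}

\section{Proofs}

We write $[N]=\{1,\dots,N\}$ and $\phi=\HH^h_\infty$. The set function $\phi$ is monotone and countably subadditive, and it has the same null sets as $\HH^h$. A \emph{$\sigma$-ideal} is a nonempty family of sets closed under subsets and countable unions; $\II_h$ is an example.

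It suffices to prove Theorem \ref{thm:main} when $|X|\le1$. Indeed, split $X$ into countably many disjoint Borel sets $X_j$ with $|X_j|\le1$. The hypotheses pass to the space $X_j$, the random sets $G_n\cap X_j$ and the analytic set $F\cap X_j$. Moreover, $\HH^h(S)=\sum_j\HH^h(S\cap X_j)$ for every $S\subset X$, and $I\in\II_h$ if and only if $I\cap X_j\in\II_h$ for all $j$. Thus \eqref{eq:main} follows by summing over $j$.

Accordingly, in Lemmata \ref{lem:weak}--\ref{lem:union} and in the proof of Theorem \ref{thm:main} we assume that $|X|\le1$, so that $\phi\le h(1)$. The doubling hypothesis is used only through the following inequality, which is immediate under either alternative:
\begin{equation}\label{eq:D}
\phi(B(x,20r))\le C_0h(r)\qquad\text{for all }x\in X,\ 0<r\le1 .
\end{equation}

For $D\subset X$, let $D^*$ be the union of all sets $U\subset X$ for which there is $r\in(0,1]$ with
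\begin{equation}\label{eq:star}
|U|\le r\qquad\text{and}\qquad\phi(D\cap U)>\tfrac12h(r).
\end{equation}
Clearly $\emptyset^*=\emptyset$, and $D^*$ increases with $D$. The first two lemmata are deterministic and concern arbitrary sets.

\begin{lemma}\label{lem:weak}
If $D_1\subset D_2\subset\cdots$, then $\phi(\bigcup_nD_n^*)\le C_1\sup_n\phi(D_n)$, where $C_1=2C_0$.
\end{lemma}

\begin{proof}
Let $L>\sup_n\phi(D_n)$. For each $m$, choose a cover $\{U^m_i\}_i$ of $D_m$ with $\sum_ih(|U^m_i|)<L$, pick points $x^m_i\in U^m_i$, and put $\nu_m=\sum_ih(|U_i^m|)\delta_{x_i^m}$. Fix a nonprincipal ultrafilter on $\N$, and for $S\subset X$ let $\nu(S)$ be the limit of $\nu_m(S)$ along it. Then $\nu$ is nonnegative and finitely additive, and $\nu(X)\le L$.

Let $x\in D_n^*$. Take $U\ni x$ and $r$ as in \eqref{eq:star} for $D=D_n$, and let $m\ge n$. We claim that for some $t\in[r,1]$, the closed ball with centre $x$ and radius $2t$ has $\nu_m$-measure at least $h(t)/2$. If $U$ meets some $U^m_i$ with $|U_i^m|>r$, then $t=|U^m_i|$ works. Otherwise, all the sets $U_i^m$ that meet $U$ lie within distance $2r$ of $x$. Since they cover $D_n\cap U$, the choice $t=r$ works by \eqref{eq:star}.

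Let $R$ be the power of two with $t/2<R\le t$. Then
\[
\nu_m(B(x,4R))\ge\tfrac12h(R).
\]
The number $R$ depends on $m$, but it lies in $(r/2,1]$ and so has only finitely many possible values. One value $R_x$ therefore occurs for a set of indices $m$ that belongs to the ultrafilter, and $\nu(B(x,4R_x))\ge h(R_x)/2$.

By the $5r$-covering theorem \cite[Theorem 1.2]{He}, we can select countably many disjoint balls $B(x_j,4R_{x_j})$ such that the balls $B(x_j,20R_{x_j})$ cover $\bigcup_nD_n^*$. Finite additivity, applied to the partial sums, gives $\sum_jh(R_{x_j})\le2L$. Now \eqref{eq:D} yields $\phi(\bigcup_nD_n^*)\le2C_0L$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $A_1,A_2,\ldots\subset X$, and put $D_0=\emptyset$ and $D_n=A_1\cup\dots\cup A_n$. Then
\[
\sum_{n=1}^\infty\phi(A_n\setminus D_{n-1}^*)\le2\sup_n\phi(D_n).
\]
\end{lemma}

\begin{proof}
Fix $N$ and define
\[
\sigma(S)=\sum_{n=1}^N\phi\big((S\cap A_n)\setminus D_{n-1}^*\big),\qquad S\subset X .
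\]
This set function is monotone and countably subadditive, and $\sigma\le N\phi$. Let $K\in[0,N]$ be the least constant such that $\sigma\le K\phi$.

Suppose that $U\neq\emptyset$, $0<r\le1$ and $|U|\le r$. Let $m$ be the first index in $[N]$ with $\phi(D_m\cap U)>h(r)/2$, and let $m=N$ if there is no such index. In both cases $\phi(D_{m-1}\cap U)\le h(r)/2$. Consider the sum defining $\sigma(U)$. The terms with $n>m$ vanish, because then $U\subset D_m^*\subset D_{n-1}^*$. The term with $n=m$ is at most $h(r)$. The terms with $n<m$ add up to at most
\[
\sigma(D_{m-1}\cap U)\le K\phi(D_{m-1}\cap U)\le\tfrac K2h(r).
\]
Hence $\sigma(U)\le(1+K/2)h(r)$, and so $\sigma(U)\le(1+K/2)h(|U|)$, by right-continuity if $|U|=0$.

Summing over the sets of a cover, we get $\sigma\le(1+K/2)\phi$. The minimality of $K$ gives $K\le1+K/2$, that is, $K\le2$. Thus $\sigma(X)=\sigma(D_N)\le2\phi(D_N)$, and we let $N\to\infty$.
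\end{proof}

If $D_1\subset D_2\subset\cdots$, then $\bigcup_nD_n$ is covered by $\bigcup_nD_n^*$ and the sets $D_n\setminus D_{n-1}^*$. The two lemmata therefore give
\begin{equation}\label{eq:ISL}
\phi\Big(\bigcup_nD_n\Big)\le C_2\sup_n\phi(D_n),\qquad C_2=C_1+2 .
\end{equation}

This inequality lets us avoid all measurability problems. Write $O_n$ as a countable union of products of open sets, and let $G_{n,j}$ be defined like $G_n$, but using only the first $j$ of these products. Then $G_{n,j}$ is a measurable function of $\xi_n$ with finitely many values, and $G_{n,j}\uparrow G_n$ as $j\to\infty$. By \eqref{eq:ISL}, for every $S\subset X$,
\begin{equation}\label{eq:meas}
\sup_j\phi(S\cap G_{n,j})\le\phi(S\cap G_n)\le C_2\sup_j\phi(S\cap G_{n,j}),
\end{equation}
and the supremum is a random variable. Define the deterministic monotone set functions
\[
\Psi_{n,j}(S)=\EE\big(\phi(S\cap G_{n,j})\big),\qquad\Psi_n(S)=\lim_{j\to\infty}\Psi_{n,j}(S).
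\]
By \eqref{eq:meas} and monotone convergence, $S$ is $h$-thin if and only if $\sum_n\Psi_n(S)<\infty$. In that case $\sum_n\phi(S\cap G_n)<\infty$ almost surely.

The next lemma is the only place in the proof of Theorem \ref{thm:main} where independence is used.

\begin{lemma}\label{lem:union}
For every $A\subset X$ and $N\in\N$, almost surely
\[
\inf_{I\in\II_h}\phi(A\setminus I)\le C_1\,\phi(A\cap E_N).
\]
\end{lemma}

\begin{proof}
Put $A_n=\emptyset$ for $n<N$ and $A_n=A\cap G_{n,j_n}$ for $n\ge N$, and let $D_n$ be as in Lemma \ref{lem:greedy}. The deterministic integers $j_n$ are chosen inductively. Once the earlier ones are fixed, $A\setminus D_{n-1}^*$ is a measurable function of $\xi_1,\dots,\xi_{n-1}$ with finitely many values. We take $j_n$ so large that $\Psi_{n,j_n}(S)\ge\Psi_n(S)-2^{-n}$ for each of these values $S$. Conditioning on $\xi_1,\dots,\xi_{n-1}$, we obtain for $n\ge N$ that
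\[
\EE\big(\phi(A_n\setminus D_{n-1}^*)\big)=\EE\big(\Psi_{n,j_n}(A\setminus D_{n-1}^*)\big)\ge\EE\big(\Psi_n(A\setminus D_{n-1}^*)\big)-2^{-n}.
\]
By Lemma \ref{lem:greedy}, the left-hand sides add up to at most $2h(1)$. Consequently,
\begin{equation}\label{eq:finite}
\sum_{n=N}^\infty\Psi_n(A\setminus D_{n-1}^*)<\infty\qquad\text{almost surely.}
\end{equation}

Fix an outcome for which \eqref{eq:finite} holds, and let $T=A\setminus\bigcup_nD_n^*$. This is now a fixed subset of $X$, and it is contained in each of the sets $A\setminus D_{n-1}^*$. Hence $\sum_n\Psi_n(T)<\infty$, so $T$ is $h$-thin. Since $D_n\subset A\cap E_N$ for all $n$, Lemma \ref{lem:weak} gives
\[
\phi(A\setminus T)\le\phi\Big(\bigcup_nD_n^*\Big)\le C_1\phi(A\cap E_N).\qedhere
\]
\end{proof}

To pass from the sets $E_N$ to their intersection, we use a Baire type argument, valid in any separable metric space. We may assume that $F\neq\emptyset$, so that $F=f(\N^\N)$ with $f$ continuous. For a finite word $\tau$ of natural numbers, let $F_\tau$ be the image under $f$ of the set of sequences beginning with $\tau$. Then $F_\emptyset=F$ and $F_\tau=\bigcup_iF_{\tau i}$. Fix a countable base $\cW$ of the topology that contains $X$ and is closed under finite unions.

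\begin{lemma}\label{lem:baire}
Let $\cS$ be a $\sigma$-ideal of subsets of $X$ with $F\notin\cS$. Let $V_1,V_2,\dots$ be open sets such that for all $\tau$, all $W\in\cW$ and all $k$,
\begin{equation}\label{eq:dense}
F_\tau\cap W\notin\cS\quad\Longrightarrow\quad F_\tau\cap W\cap V_k\notin\cS .
\end{equation}
Then there is a point $x\in F\cap\bigcap_kV_k$ that has no neighbourhood in $\cS$.
\end{lemma}

\begin{proof}
Start with $\tau_0=\emptyset$ and $W_0=X$. Suppose that $F_{\tau_{k-1}}\cap W_{k-1}\notin\cS$. By \eqref{eq:dense}, the set $F_{\tau_{k-1}}\cap W_{k-1}\cap V_k$ is not in $\cS$. It is the union of the countably many sets $F_{\tau_{k-1}i}\cap W$, where $i\in\N$, $W\in\cW$ and $\overline W\subset W_{k-1}\cap V_k$. One of these is not in $\cS$, and we call it $F_{\tau_k}\cap W_k$.

Let $x\in F$ be the image under $f$ of the infinite sequence that extends all the words $\tau_k$. By continuity, every neighbourhood of $x$ contains $F_{\tau_k}\cap W_k$ for all large $k$. Such a neighbourhood is therefore not in $\cS$. It also meets every $W_j$, because the sets $F_{\tau_k}\cap W_k$ are nonempty and the $W_k$ decrease. Thus $x\in\overline{W_j}\subset V_j$ for all $j$.
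\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $A$ is $h$-thin, then almost surely
\[
\phi(A\cap E)\le\sum_{n=N}^\infty\phi(A\cap G_n)\longrightarrow0\qquad\text{as }N\to\infty .
\]
Hence, for each $I\in\II_h$, we have $\HH^h(E\cap I)=0$ and
\begin{equation}\label{eq:upper}
\HH^h(E\cap F)\le\HH^h(F\setminus I)\qquad\text{almost surely.}
\end{equation}
It remains to find a deterministic set $I_0\in\II_h$ with $\HH^h(E\cap F)\ge\HH^h(F\setminus I_0)$ almost surely. By \eqref{eq:upper}, such a set attains the minimum in \eqref{eq:main}, and equality holds.

For each pair $(\tau,W)$ with $W\in\cW$, choose a sequence in $\II_h$ along which $\phi((F_\tau\cap W)\setminus I)$ tends to its infimum over $I\in\II_h$. Let $I_0\in\II_h$ be the union of all the chosen sets, and put $F'_\tau=F_\tau\setminus I_0$. Then
\[
\phi\big((F'_\tau\cap W)\setminus I\big)=\phi(F'_\tau\cap W)\qquad\text{for all }I\in\II_h .
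\]
Applying Lemma \ref{lem:union} to countably many sets, we find that almost surely, for all $\tau$, $N$ and $W\in\cW$,
\[
\phi(F'_\tau\cap W)\le C_1\phi(F'_\tau\cap W\cap E_N).
\]
Fix such an outcome; the rest of the proof is deterministic. Every nonempty open set is an increasing union of elements of $\cW$, so \eqref{eq:ISL} gives
\begin{equation}\label{eq:allopen}
\phi(F'_\tau\cap V)\le C_1C_2\,\phi(F'_\tau\cap V\cap E_N)\qquad\text{for all open }V\subset X .
\end{equation}

Let $\{U_i\}$ be any cover of $E\cap F$ by open sets with $\sum_ih(|U_i|)<\infty$, and put $Z=\bigcup_i\overline{U_i}$. Consider the $\sigma$-ideal
\[
\cS=\{S\subset X:\phi(S\setminus(I_0\cup Z))=0\}.
\]
We claim that $F\in\cS$.

We first verify \eqref{eq:dense} for the open sets $E_N$. Suppose that $F_\tau\cap W\cap E_N\in\cS$. For $m\in\N$, let $V=W\setminus\bigcup_{i\le m}\overline{U_i}$. This set is open, and $F'_\tau\cap V\cap E_N$ is covered by $\bigcup_{i>m}\overline{U_i}$ up to a $\phi$-null set. By \eqref{eq:allopen},
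\[
\phi\big((F'_\tau\cap W)\setminus Z\big)\le\phi(F'_\tau\cap V)\le C_1C_2\sum_{i>m}h(|U_i|).
\]
Letting $m\to\infty$, we get $F_\tau\cap W\in\cS$, as required. If $F$ were not in $\cS$, Lemma \ref{lem:baire} would give a point of $E\cap F$ with no neighbourhood in $\cS$. But this point lies in some $U_i$, and $U_i\in\cS$. This proves the claim.

We have shown that the sets $\overline{U_i}$ cover $F\setminus I_0$ up to an $\HH^h$-null set. Since $h$ is right-continuous, any cover of $E\cap F$ by sets of diameter at most $\delta$ can be enlarged to an open cover by sets of diameter at most $2\delta$, at an arbitrarily small extra cost. Therefore
\[
\HH^h_{2\delta}(F\setminus I_0)\le\HH^h_\delta(E\cap F)\qquad\text{for all }\delta>0,
\]
and \eqref{eq:main} follows on letting $\delta\to0$. Finally, the minimum in \eqref{eq:main} vanishes if and only if $F\in\II_h$, because $\HH^h$-null sets are $h$-thin.
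\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Part (i) is Theorem \ref{thm:main} with $h\equiv1$. For $s>0$, the theorem shows that $F\in\II_s$ if and only if $\HH^s(E\cap F)=0$ almost surely. In particular, $F\in\II_s$ implies $F\in\II_t$ for $t>s$. Applying the theorem to all rational $s>0$ gives (ii).

Let $p$ be the right-hand side of (iii). The minimum is attained because $\II_0$ is closed under countable unions. By the Borel--Cantelli lemma, each set in $\II_0$ is almost surely missed by $E$, so $\dim_P(E\cap F)\le p$ almost surely.

For the reverse inequality, fix $0\le t<p$. Let $\cS$ be the $\sigma$-ideal of those sets $S$ for which $\dim_P(S\setminus I)\le t$ for some $I\in\II_0$. Then $F\notin\cS$. Let $J\in\cS$ be the union of all the sets $F_\tau\cap W$, $W\in\cW$, that belong to $\cS$.

Suppose that $F_\tau\cap W\notin\cS$ and put $A=(F_\tau\cap W)\setminus J$, so that $A\notin\cS$. If an open set $V$ meets $A$, then $F_\tau\cap W\cap V\notin\cS$. Indeed, some $W'\in\cW$ with $W'\subset W\cap V$ contains a point of $A$. Then $F_\tau\cap W'\not\subset J$, and so $F_\tau\cap W'\notin\cS$.

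Since $A$ is not $0$-thin, the second Borel--Cantelli lemma shows that almost surely every $E_N$ meets $A$. This holds simultaneously for the countably many sets $A$ in question. Moreover, $X\setminus K$ meets $A$ whenever $K$ is closed and $\overline{\dim}_BK\le t$. Given countably many such sets $K_j$, we can thus apply Lemma \ref{lem:baire} to the family of all the sets $E_N$ and $X\setminus K_j$, and obtain a point of $E\cap F$ outside $\bigcup_jK_j$. Hence $\dim_P(E\cap F)\ge t$ almost surely. Letting $t\uparrow p$ along a sequence proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
We show that
\begin{equation}\label{eq:compare}
c_d\,l_n^d\,\HH^h_{l_n}(A)\le\EE\big(\phi(A\cap G_n)\big)\le C_d\,l_n^d\,\HH^h_{l_n}(A),
\end{equation}
with positive constants depending only on $d$. If $\{U_i\}$ covers $A$ and $|U_i|\le l_n$, then $\phi(A\cap G_n)$ is at most the sum of $h(|U_i|)$ over those $U_i$ that meet $G_n$. Each $U_i$ meets $G_n$ with probability at most $C_dl_n^d$, and the upper bound follows.

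For the lower bound, partition $\T^d$ into congruent cubes $Q$ with $|Q|<l_n/2$ and volume at least $c_dl_n^d$. If $\xi_n\in Q$, then $Q\subset G_n$. Also $\phi(A\cap Q)=\HH^h_{l_n}(A\cap Q)$, since covering sets may be intersected with $Q$. Thus
\[
\EE\big(\phi(A\cap G_n)\big)\ge c_dl_n^d\sum_Q\HH^h_{l_n}(A\cap Q)\ge c_dl_n^d\,\HH^h_{l_n}(A).
\]
The same argument gives \eqref{eq:compare} for the open balls of radius $l_n$. The closed balls of radius $l_n/2$ lie between the two families, so the results hold for them too.

The description of the thin sets follows from \eqref{eq:compare}, and (a) and (b) follow from Corollary \ref{cor:dim}.

In (c), we have $\HH^s_{l_n}(A)\ge l_n^{s-t}\HH^t_\infty(A)$, so every $s$-thin set is $\HH^t$-null. For $I\in\II_s$ we thus have $\HH^t(F\setminus I)>0$, whence $\HH^s(F\setminus I)=\infty$. Now apply \eqref{eq:main}.

In (d), fix $s>0$, let $m_n=\inf_{0<r\le l_n}r^sN(F,r)$, and let $\mu^*$ be the outer measure of $\mu$. Clearly $\HH^s_{l_n}(F)\le m_n$, so $F$ is $s$-thin if $\sum_nl_n^dm_n<\infty$. On the other hand, if $0<r\le l_n$ and $|U|\le r$, then $m_n\mu^*(U)\le Cr^s$. It follows that $m_n\mu^*(A)\le C\HH^s_{l_n}(A)$ for all $A$. If $\sum_nl_n^dm_n=\infty$, all $s$-thin sets are therefore $\mu$-null, and $F\notin\II_s$. We conclude by Corollary \ref{cor:dim}(ii).
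\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:packing}]
The constants $c$ and $C$ below depend only on $d$. We have $N(A,r)\le N(A,l)$ for $l\le r$, and $N(A,r)\le C(l/r)^dN(A,l)$ for $l\ge r$. Hence $l^dN(A,l)\ge c\min\{l,r\}^dN(A,r)$ in both cases, and
\[
\sum_{n=1}^\infty l_n^dN(A,l_n)\ge c\,r^d\,\Theta(r)N(A,r)\qquad\text{for all }r>0 .
\]
It follows that every $0$-thin set has upper box dimension at most $d-\beta$. So every set in $\II_0$ has packing dimension at most $d-\beta$, and the first claim follows from Corollary \ref{cor:torus}(a).

For the second claim, a single point will do if $\beta=d$. Otherwise, let $0<t_k<d-\beta$ increase to $d-\beta$. Put $\delta_0=1$ and $P_0=1$. Given $\delta_k>0$, write
\[
M_k=\lceil\delta_k^{-t_k/d}\rceil,\qquad w_k=M_k\delta_k,\qquad P_k=M_k^dP_{k-1}.
\]
Since $t_k<d$ and $\liminf_{r\to0}r^{d-t_k}\Theta(r)=0$, we can choose the numbers $\delta_k$ inductively so that
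\[
w_k\le\tfrac14\delta_{k-1}\qquad\text{and}\qquad P_k\,\delta_k^d\,\Theta(\delta_k)\le2^{-k}.
\]
Let $\Lambda_k=\delta_k\{0,\dots,M_k-1\}^d$, and let $F$ be the set of all sums $\sum_{k\ge1}\lambda_k$ with $\lambda_k\in\Lambda_k$. This is a compact subset of $[0,\frac13]^d$, which we regard as a subset of $\T^d$.

Every nonempty relatively open subset of $F$ contains a translate of $\Lambda_k$ for all large $k$, and thus has upper box dimension at least $d-\beta$. By Baire's theorem, $\dim_PF\ge d-\beta$.

Let $k\ge0$ and $\delta_{k+1}<l\le\delta_k$. The set $F$ is covered by $P_k$ cubes of side length $2w_{k+1}$, and $P_kw_{k+1}^d=P_{k+1}\delta_{k+1}^d$. Therefore
\[
l^dN(F,l)\le C\big(P_kl^d+P_{k+1}\delta_{k+1}^d\big)\le C\sum_{j=0}^\infty P_j\min\{l,\delta_j\}^d .
\]
Taking $l=l_n$ and summing over $n$, we obtain
\[
\sum_{n=1}^\infty l_n^dN(F,l_n)\le C\sum_{j=0}^\infty P_j\,\delta_j^d\,\Theta(\delta_j)<\infty .
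\]
Thus $F$ is $0$-thin. It is missed almost surely, and $\dim_PF\le d-\beta$ by the first part of the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cex}]
Put $P_0=1$, $M_k=2^kP_{k-1}$ and $P_k=M_k^2P_{k-1}$. Let $X=\prod_{k\ge1}[M_k]^2$, and let $\mu$ be the product of the uniform measures. There are $P_k$ cylinders of level $k$. We call the sets $\{a\}\times[M_k]$ the rows of $[M_k]^2$.

If $x,y\in X$ first differ in the $k$th coordinate, we let their distance be $2\cdot4^{-k}$ when $x_k$ and $y_k$ are in the same row, and $4^{-k}$ otherwise. This is a metric, and it induces the product topology. Define a gauge by $h(0)=0$, $h(r)=1$ for $r\ge\frac12$, and
\[
h(r)=1/M_k\qquad\text{for }2\cdot4^{-k-1}\le r<2\cdot4^{-k},\quad k\ge1 .
\]

For each $k\ge1$, each cylinder $Q$ of level $k-1$ and each $a\in[M_k]$, choose $b\in[M_k]$ uniformly and independently, and let
\[
G_{Q,a}=\{x\in Q:x_k=(a,b)\}.
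\]
Enumerate these random open sets as $(G_n)$. For fixed $Q$, the union $\bigcup_aG_{Q,a}$ has diameter at most $4^{-k}$. Hence all the sets chosen at level $k$ have a cover of total cost $P_{k-1}/M_k=2^{-k}$. Each level contains only finitely many sets, so $\HH^h(E)=0$ for every outcome.

Now let $R$ be a cylinder of level $k$, so that $|R|=2\cdot4^{-k-1}$. We claim that
\begin{equation}\label{eq:cex}
h(|U|)\ge\frac{P_k}{M_k}\,\mu^*(U)\qquad\text{for all nonempty }U\subset R .
\end{equation}
This is clear if $|U|=|R|$ or $|U|=0$. Otherwise $2\cdot4^{-j-1}\le|U|<2\cdot4^{-j}$ for some $j>k$. Then $U$ lies in a single cylinder of level $j-1$, and the $j$th coordinates of its points include at most one element of each row. Thus $\mu^*(U)\le(P_{j-1}M_j)^{-1}\le h(|U|)/P_k$, which proves \eqref{eq:cex}.

It follows that $\phi(A\cap R)\ge P_k\mu^*(A\cap R)/M_k$ for every $A\subset X$. Each cylinder $R$ of level $k$ is a possible value of exactly one $G_{Q,a}$, taken with probability $1/M_k$. The sets chosen at level $k$ therefore contribute
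\[
\frac1{M_k}\sum_R\phi(A\cap R)\ge\frac{P_k}{M_k^2}\,\mu^*(A)\ge\mu^*(A)
\]
to the series \eqref{eq:thin}. Hence every $h$-thin set is $\mu$-null, and $X\notin\II_h$.
\end{proof}

\end{document}
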